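# BV rigidity for incompatible fields in the multi-well case and an application to endpoint estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a matrix field $\beta$ on a Lipschitz domain can be approximated by a field $R$ of bounded variation with values in a finite union $K$ of wells. The $L^p$-norm of $\beta-R$ is controlled by the $L^p$-distance of $\beta$ from $K$ alone, and the total variation of $R$ by the masses of $\operatorname{curl}\beta$ and $\operatorname{div}\beta$ alone. The result holds in every dimension $n\ge2$, for every $1<p<\infty$, and more generally in rearrangement-invariant spaces with nontrivial Boyd indices. The divergence is not needed for one well or for two strongly incompatible wells. As a consequence, the $L^{1^*}$ estimate of Almi, Reggiani and Solombrino extends to all Lorentz spaces $L^{1^*,q}$, $1\le q\le\infty$.

## 1. Introduction

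The rigidity theorem of Friesecke, James and Müller [FJM] says that a gradient which is close to $SO(n)$ in $L^2$ is comparably close to a single rotation. The same is true in $L^p$ for $1<p<\infty$ [CSc] and in Lorentz spaces [CDM]. For two wells the estimate holds under a strong incompatibility condition [CM, DS]. Borken [Bo] has recently characterized the compact submanifolds of matrices for which it is valid.

In a crystal with dislocations the strain $\beta$ is not a gradient, and its curl enters the estimate. For one well, the scale-invariant inequality, with exponent $1^*=n/(n-1)$, is due to Müller, Scardia and Zeppieri [MSZ] for $n=2$. For $n\ge3$ it is due to Conti and Garroni [CG], after a weak-type version by Lauteri and Luckhaus [LL2]. Consider now a disjoint union of wells

$$K=\bigcup_{i=1}^N SO(n)U_i,\qquad U_i\in\mathbb R^{n\times n}\text{ invertible}. \tag{1.1}$$

Almi, Reggiani and Solombrino [ARS] proved that on a bounded Lipschitz domain $\Omega$, for every $\beta$ there is $F\in K$ with

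$$\|\beta-F\|_{L^{1^*}(\Omega)}\le C\big(\|\operatorname{dist}(\beta,K)\|_{L^{1^*}(\Omega)}+|\operatorname{div}\beta|(\Omega)+|\operatorname{curl}\beta|(\Omega)\big). \tag{1.2}$$

For two strongly incompatible wells, Corica and Spadaro [CSp] obtained an estimate without the divergence, again in $L^{1^*}$.

These results compare $\beta$ with a constant, and this limits the exponent. A small rotated inclusion shows that (1.2) is false in $L^p$ for $p>1^*$. In particular, in three dimensions a quadratic energy yields a linear estimate only in $L^{3/2}$.

We show that (1.2) is a consequence of two separate estimates, which hold for every exponent. By Theorem 5.3, for every $1<p<\infty$ and every $\beta$ there is $R\in BV(\Omega;K)$ such that

$$\|\beta-R\|_{L^p(\Omega)}\le C\|\operatorname{dist}(\beta,K)\|_{L^p(\Omega)},\qquad |DR|(\Omega)\le C\big(|\operatorname{div}\beta|(\Omega)+|\operatorname{curl}\beta|(\Omega)\big). \tag{1.3}$$

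Here $L^p$ may be replaced by any rearrangement-invariant space with nontrivial Boyd indices. The divergence can be dropped exactly when $K$ satisfies the rigidity estimate for gradients. We also characterize the compact smooth submanifolds $K$ without boundary for which (1.3) holds.

Taking $p=1^*$ and applying the Sobolev inequality to $R$ gives (1.2). The embedding $BV\subset L^{1^*,1}$ gives more:

$$\|\beta-F\|_{L^{1^*,q}(\Omega)}\le C\big(\|\operatorname{dist}(\beta,K)\|_{L^{1^*,q}(\Omega)}+|\operatorname{div}\beta|(\Omega)+|\operatorname{curl}\beta|(\Omega)\big),\qquad 1\le q\le\infty. \tag{1.4}$$

The case $q=\infty$ is the global weak-type estimate left aside in [ARS], and $q=1$ is the endpoint of the Lorentz scale. For one well and $n\ge3$, this endpoint is closely related to the linear estimates of Hernandez and Spector [HS] and Stolyarov [St]. Those estimates need a cancellation condition, which the pair $(\operatorname{div},\operatorname{curl})$ does not satisfy.

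The closest precedents of (1.3) are due to Lauteri and Luckhaus. They proved the $BV$ bound for fields with values exactly in $SO(n)$ [LL2], a quantitative counterpart of piecewise rigidity [CGP]. They also approximated low-energy configurations of a planar dislocation model by piecewise constant rotations [LL1]. To our knowledge, (1.3) in this generality is new even for $K=SO(n)$. Splittings of this kind do not follow from general principles: a function whose gradient is bounded in $L^1+H^{-1/2}$ need not be bounded in $W^{1,1}+H^{1/2}$ [Zh].

We now describe the proof. By duality it is enough to estimate $|DR|(\Omega)+\int|\beta-R|w$ for a Muckenhoupt weight $w$. For a suitable $R$, this quantity is bounded by a sum of oscillations of $\beta$ over dyadic cubes with $w(Q)\le\ell(Q)^{n-1}$. A subcritical rigidity estimate controls each oscillation, but it uses the same portion of $|\operatorname{div}\beta|+|\operatorname{curl}\beta|$ at an unbounded number of scales. We therefore test on $Q$ with vector fields that vanish on the part of $Q$ used by many smaller cubes. Each component of the test field gets its own cut-off function, the $i$-th one being almost constant in the direction $e_i$. The cut-off then changes the divergence only slightly, and the error can be absorbed.

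The use of anisotropic cut-offs, with fine scales overriding coarse ones, is an idea of Bourgain and Brezis [BB1, BB2]. We implement it with distance functions to the level sets of $w$, and we do not use their inequalities. Lemma 4.5 is a variant of an inequality of Cohen, Dahmen, Daubechies and DeVore [CDDD]; see [LYYZZ] for other weighted versions. The stopping-time argument is of the type used by Lerner [Le], and the weight comes from the iteration of Rubio de Francia [RdF]. As in [MSZ, ARS], the quadratic error of linearization is controlled through a weak-type bound.

**Outlook.** Corollary 6.3 shows that limits of rescaled strains are sums of an $L^2$ field and an infinitesimal rotation of bounded variation, in every dimension. This may be useful for three-dimensional dislocation models. We do not revisit the $\Gamma$-convergence result of [ARS].

## 2. Notations and Preliminaries

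### 2.1. Notations

Let $n\ge2$. A domain is a connected open set, and a *box* is a product of bounded open intervals. We write $|E|$ for the Lebesgue measure, $\chi_E$ for the characteristic function, $u_E$ for the mean of $u$ on $E$, and $q'$ for the conjugate exponent of $q$. We set

$$\langle u\rangle_{q,E}:=\Big(\frac1{|E|}\int_E|u|^q\Big)^{1/q},\qquad \operatorname{osc}_q(u,E):=\langle u-u_E\rangle_{q,E},\qquad \operatorname{osc}:=\operatorname{osc}_1 .$$

For compactness, slicing, the chain rule and the coarea formula in $BV$ we refer to [AFP].

Throughout, $K\subset\mathbb R^{n\times n}$ is a nonempty compact smooth submanifold without boundary, possibly disconnected, and $d_K:=\operatorname{dist}(\cdot,K)$. For $F\in K$, let $\Pi_F$ be the orthogonal projection onto $(T_FK)^\perp$. Then

$$|\Pi_F(G-F)|\le d_K(G)+C\min\{|G-F|^2,1\}\qquad\text{for }F\in K,\ G\in\mathbb R^{n\times n}. \tag{2.1}$$

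For $G\in K$ this follows from smoothness and compactness. In general, apply that case to a nearest point $G'\in K$ to $G$, which satisfies $|G'-F|\le2|G-F|$.

Divergence and curl act on rows. The symbol $\mathcal A$ denotes either $\operatorname{curl}$ or the pair $(\operatorname{div},\operatorname{curl})$, and we write $\mathcal A\beta=\sum_jA_j\partial_j\beta$ with constant linear maps $A_j$.

**Definition 2.1.** The pair $(K,\mathcal A)$ is *admissible* if the following conditions hold.

* **(A1)** If $F\in K$, $v_1,\dots,v_n\in T_FK$ and $\sum_jA_jv_j=0$, then $v_1=\dots=v_n=0$.
* **(A2)** Either $\mathcal A=(\operatorname{div},\operatorname{curl})$, or $K$ is *rigid for gradients*. The latter means that for every $q\in(1,\infty)$ there is $C$ such that $\operatorname{osc}_q(\nabla u,Q)\le C\langle d_K(\nabla u)\rangle_{q,Q}$ for all $u\in W^{1,q}(Q;\mathbb R^n)$, where $Q=(0,1)^n$.

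A single well is rigid for gradients [FJM, CSc]. By [Bo, Corollary 1.4], the inequality in (A2) for one exponent implies it for all exponents. Hence two strongly incompatible wells are rigid for gradients as well [CM, DS].

**Lemma 2.2.** *Every set $K$ of the form (1.1) satisfies (A1), for both choices of $\mathcal A$.*

*Proof.* We have $v_j=S_jF$ with $S_j$ skew-symmetric. The curl condition reads $S_jFe_k=S_kFe_j$. Thus $(S_jFe_k)\cdot Fe_l$ is symmetric in $(j,k)$ and antisymmetric in $(k,l)$, so it vanishes. Since $F$ is invertible, $S_j=0$. ∎

**Lemma 2.3.** *Assume (A1). For every $F\in K$ there is a linear map $\mathcal L_F$, of norm at most $C(K)$, such that for every locally integrable $\beta$*

$$\nabla\beta=\mathcal L_F\big(\mathcal A\beta,\ \nabla\,\Pi_F(\beta-F)\big)\qquad\text{in the sense of distributions.}$$

*Proof.* The linear map $(v_j)_j\mapsto\big(\sum_jA_jv_j,(\Pi_Fv_j)_j\big)$ is injective by (A1), and it depends continuously on $F$ in the compact set $K$. It therefore has a left inverse with uniformly bounded norm. ∎

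### 2.2. Preliminaries

We fix a rearrangement-invariant Banach function space $X$ on $\mathbb R^n$ whose Boyd indices lie strictly between $0$ and $1$, in the terminology of [BeS]. Examples are $L^p$ and, after an equivalent renorming, $L^{p,q}$, for $1<p<\infty$ and $1\le q\le\infty$. We put $\|g\|_{X(E)}:=\||g|\chi_E\|_X$.

The associate space $X'$ is of the same kind, and $\|g\|_X$ is the supremum of $\int|g|f$ over all $f\ge0$ with $\|f\|_{X'}\le1$. Truncation and mollification do not increase the norm of $X'$. So, for $g\in L^1$, the supremum may be restricted to compactly supported Lipschitz functions $f$.

Let $M_qg(x):=\sup\langle g\rangle_{q,I}$, the supremum being over all boxes $I\ni x$. This operator is bounded on $L^p$ for all $p>q$. By Boyd's interpolation theorem [BeS, Chapter 3], it is bounded on $X$ and on $X'$ if $q$ is close to $1$. We fix exponents

$$1<s<r<1^*\quad\text{such that $M_r$ is bounded on $X$ and on $X'$},\qquad \sigma:=2s'>n. \tag{2.2}$$

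In particular $X\subset L^r_{\rm loc}$.

A *distorted cube of size $\ell$* is the image of $(0,\ell)^n$ under an $L_0$-bi-Lipschitz map of $\mathbb R^n$. We use two known inequalities on such sets. The first holds on a cube [BoS] and is invariant under dilations and bi-Lipschitz maps. The second holds on John domains [ADM], and distorted cubes are John domains with constant depending only on $n$ and $L_0$.

**Theorem 2.4.** *Let $U$ be a distorted cube and $1<q<\infty$. There is $C=C(n,q,L_0)$ with the following properties.*

1. *For every locally Lipschitz $g$ on $U$, $\ \inf_{c}\|g-c\|_{L^q(U)}\le C\|\operatorname{dist}(\cdot,\partial U)\nabla g\|_{L^q(U)}$.*
2. *For every $g\in L^q(U)$ with $g_U=0$ there is $Z\in W^{1,q}_0(U;\mathbb R^n)$ with $\operatorname{div}Z=g$ and $\|\nabla Z\|_{L^q(U)}\le C\|g\|_{L^q(U)}$.*

We also need the following case of the minimax theorem of [Fa].

**Theorem 2.5.** *Let $\mathcal C$ be a nonempty compact convex subset of a normed space and let $\mathcal G$ be a nonempty convex set. Let $J:\mathcal C\times\mathcal G\to\mathbb R$ be convex and lower semicontinuous in the first variable and concave in the second. Then $\min_{\mathcal C}\sup_{\mathcal G}J=\sup_{\mathcal G}\min_{\mathcal C}J$.*

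## 3. Subcritical Rigidity Estimates

In this section $(K,\mathcal A)$ is admissible.

### 3.1. Rigidity Estimates for Harmonic Fields

**Lemma 3.1.** *Let $h\in L^1(B_1;\mathbb R^{n\times n})$ have harmonic components, and set $\varepsilon:=\|d_K(h)\|_{L^1(B_1)}+\sup_{B_{3/4}}|\mathcal Ah|$. Then $\sup_{B_{1/2}}|\nabla h|\le C(K)\varepsilon$.*

*Proof.* Interior estimates give $\sup_{B_{3/4}}|\nabla h|\le C\|h\|_{L^1(B_1)}\le C(1+\varepsilon)$. We may thus assume that $\varepsilon\le1$ and $|\nabla h|\le C$ on $B_{3/4}$.

Let $\delta(x):=3/4-|x|$ and $\Theta:=\sup_{B_{3/4}}\delta^{n+1}|\nabla h|$. Fix $\kappa\in(0,1/2)$ and $x\in B_{3/4}$, and put

$$\rho:=\kappa\delta(x),\qquad B:=B_\rho(x),\qquad \Gamma:=\sup_B|\nabla h|\le C,\qquad a:=\langle d_K(h)\rangle_{1,B}\le C\varepsilon\rho^{-n}.$$

At some point of $B$ we have $d_K(h)\le a$. Hence there is $F\in K$ with $|h-F|\le a+2\rho\Gamma$ on $B$. By (2.1), the mean of $|\Pi_F(h-F)|$ on $B$ is at most $C(a+\rho^2\Gamma^2)$. Since $\Pi_F(h-F)$ is harmonic, Lemma 2.3 yields

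$$|\nabla h(x)|\le C\varepsilon+C\rho^{-1}(a+\rho^2\Gamma^2)\le C\varepsilon\rho^{-n-1}+C\kappa\Gamma .$$

As $\delta\ge\delta(x)/2$ on $B$, we get $\Theta\le C\kappa^{-n-1}\varepsilon+C\kappa\Theta$. A small choice of $\kappa$ concludes the proof. ∎

### 3.2. Rigidity Estimates on Distorted Cubes

We split off a harmonic field as in [ARS], and we reach the boundary as in [FJM, CG].

**Proposition 3.2.** *Let $U$ be a distorted cube of size $\ell$. Let $\beta\in L^r(U;\mathbb R^{n\times n})$ be such that $\mu:=|\mathcal A\beta|$ is a finite measure. Then there is $F\in K$ such that*

$$\langle\beta-F\rangle_{r,U}\le C\big(\langle d_K(\beta)\rangle_{r,U}+\min\{1,\ell^{1-n}\mu(U)\}\big),\qquad C=C(K,r,L_0).$$

*Proof.* **Step 1.** *Interior estimate.* We claim that for $B=B_\rho(x)\subset U$ and $B'=B_{\rho/n}(x)$,

$$\operatorname{osc}_r(\beta,B')\le C\big(\langle d_K(\beta)\rangle_{r,B}+\rho^{1-n}\mu(B)\big). \tag{3.1}$$

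By scaling, let $B=B_1$. Note that $|y|^{1-n}\in L^r_{\rm loc}$, because $r<1^*$.

Suppose that $\mathcal A=(\operatorname{div},\operatorname{curl})$. The identity

$$\Delta\beta_{ij}=\partial_j(\operatorname{div}\beta)_i+\sum_k\partial_k(\partial_k\beta_{ij}-\partial_j\beta_{ik})$$

shows that $\Delta\beta=\sum_k\partial_k\nu_k$ in $B_1$, with measures $|\nu_k|\le C\mu$. Convolve the restrictions of the $\nu_k$ to $B_1$ with the derivatives of the Newtonian kernel. This gives a field $v$ with $\|v\|_{L^r(B_1)}\le C\mu(B_1)$ such that $h:=\beta-v$ is harmonic in $B_1$. The harmonic function $\mathcal Ah=\mathcal A\beta-\mathcal Av$ equals its convolution with a radial mollifier, so $\sup_{B_{3/4}}|\mathcal Ah|\le C\mu(B_1)$. Since $d_K(h)\le d_K(\beta)+|v|$, Lemma 3.1 gives (3.1).

Suppose that $\mathcal A=\operatorname{curl}$. The homotopy operator of [IL] has a kernel bounded by $C|x-y|^{1-n}$. After an approximation by smooth fields, it provides $u\in W^{1,r}(B_1;\mathbb R^n)$ with $\|\beta-\nabla u\|_{L^r(B_1)}\le C\mu(B_1)$. Now (3.1) follows from (A2), applied on a cube lying between $B_{1/n}$ and $B_1$.

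**Step 2.** *Estimate up to the boundary.* Choose Whitney balls $B_j=B_{\rho_j}(x_j)$, with $\rho_j=\frac12\operatorname{dist}(x_j,\partial U)$ and bounded overlap, together with a partition of unity $\varphi_j\in C_c^\infty(B_j')$ on $U$ such that $|\nabla\varphi_j|\le C/\rho_j$. Let $g:=\sum_j\varphi_j\beta_{B_j'}$, so that $\nabla g=\sum_j(\beta_{B'_j}-\beta)\otimes\nabla\varphi_j$. By (3.1), and since $n-(n-1)r>0$,

$$\int_U|\beta-g|^r+\operatorname{dist}^r(\cdot,\partial U)|\nabla g|^r\le C\sum_j\int_{B_j'}|\beta-\beta_{B'_j}|^r\le C\int_Ud_K^r(\beta)+C\ell^{\,n-(n-1)r}\mu(U)^r .$$

Theorem 2.4(1) gives a matrix $G$ with $\langle\beta-G\rangle_{r,U}\le C(\langle d_K(\beta)\rangle_{r,U}+\ell^{1-n}\mu(U))$. Since $d_K(G)\le|G-\beta|+d_K(\beta)$, we may replace $G$ by a nearest point $F\in K$. The minimum with $1$ can be inserted because $|\beta-F|\le d_K(\beta)+\operatorname{diam}K$. ∎

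## 4. Weighted Estimates on Dyadic Cells

A *patch* is a set $\Omega_0=\Phi((0,\ell_0)^n)$, where $\Phi$ is a volume-preserving bi-Lipschitz map of $\mathbb R^n$. A *cell* is the intersection of $\Omega_0$ with the image of a half-open dyadic subcube of $[0,\ell_0)^n$. The side of that subcube is the *size* $\ell(Q)$ of the cell. Each point of $\Omega_0$ lies in exactly one cell of each size.

Two cells *touch* if their closures meet. We denote by $Q^*$ the interior of the union of the cells of size $\ell(Q)$ that touch $Q$. It is a distorted cube of size $\ell(Q)$, with $L_0$ depending only on $\Phi$, and $Q\subset Q^*\subset\Omega_0$.

In this section $w:\mathbb R^n\to(0,\infty)$ is bounded and continuous, and satisfies

$$\langle w\rangle_{r,I}\le C_*\inf_Iw\qquad\text{for every box }I. \tag{4.1}$$

By continuity, (4.1) also holds for one-dimensional averages on segments parallel to a coordinate axis. **Constants may depend on $n,\Phi,s,r,C_*$, but not otherwise on $w$, and not on the parameters $\tau,\Lambda,k,L$ below.** We put

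$$w(E):=\int_Ew,\qquad\lambda(Q):=\frac{w(Q)}{\ell(Q)^{n-1}}=\ell(Q)\,w_Q .$$

Suppose that $E$ lies within distance $C\ell(Q)$ of $Q$ and that $|E|\ge|Q|/C$. Then (4.1), applied on a cube containing $E\cup Q$, shows that $\inf_Ew$, $w_E$ and $\langle w\rangle_{r,E}$ are all comparable to $w_Q$. In particular, there is $C_0\ge1$ such that

$$\lambda(Q')\le C_0\lambda(Q)\quad\text{if $Q,Q'$ touch and }\tfrac12\le\ell(Q')/\ell(Q)\le2. \tag{4.2}$$

By Hölder's inequality we also have

$$w(E)\le C\,(|E|/|Q|)^{1/r'}\,w(Q)\qquad\text{for }E\subset Q^*. \tag{4.3}$$

### 4.1. Carleson Families

A family $\mathcal S$ of cells is *Carleson* if $\sum_{S\in\mathcal S,\,S\subset Q}w(S)\le Cw(Q)$ for every cell $Q$. We recall the standard embedding inequalities.

**Lemma 4.1.** *Let $\mathcal S$ be Carleson, let $c(S)\ge0$ for $S\in\mathcal S$, and let $c^*:=\sup_Sc(S)\chi_S$. Then*

$$\sum_{S\in\mathcal S}c(S)w(S)\le C\int c^*w,\qquad\int\Big(\sum_{S\in\mathcal S}c(S)\chi_S\Big)^2w\le C\int(c^*)^2w .$$

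*Proof.* Passing to maximal cells gives $\sum_{c(S)>\tau}w(S)\le Cw(\{c^*>\tau\})$. Integration in $\tau$ proves the first inequality. For the second, let $g\ge0$ and apply the first to the numbers $c(S)w(S)^{-1}\int_Sgw$. We get

$$\int g\sum_Sc(S)\chi_S\,w\le C\int c^*\,(M^wg)\,w,$$

where $M^w$ is the dyadic maximal operator of the measure $w\,dx$. Its norm on $L^2(w)$ is at most $2$, and duality concludes the proof. ∎

**Lemma 4.2.** *Let $\tau>0$, $b\ge1$ and $\mathcal F:=\{Q:\tau\le\lambda(Q)\le b\tau\}$. For $Q\in\mathcal F$ and $m\ge0$, the cells of $\mathcal F$ that have size $2^{-m}\ell(Q)$ and meet $Q^*$ have total $w$-measure at most $C(b)2^{-m/r'}w(Q)$. Moreover, $\mathcal F$ is Carleson, with a constant depending on $b$.*

*Proof.* These cells $S$ are disjoint, lie in $Q^*$ up to null sets, and satisfy $w_S\ge2^mw_Q/b$. Their union has measure at most $b2^{-m}w(Q^*)/w_Q\le Cb2^{-m}|Q|$, so (4.3) gives the first claim. Summation over $m$ gives the Carleson condition for $Q\in\mathcal F$. For a general cell, sum over the maximal cells of $\mathcal F$ contained in it. ∎

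Given $\Lambda>0$, we call a cell *$\Lambda$-light* if $\lambda(Q)\le\Lambda$. Since $w$ is bounded, all sufficiently small cells are light. The *root* $\hat Q$ of a light cell $Q$ is the largest cell containing $Q$ such that all cells $Q'$ with $Q\subset Q'\subset\hat Q$ are light. For a scalar or matrix-valued $u\in L^1(\Omega_0)$ we set

$$h_\Lambda u(x):=\sup\big\{|u(x)-u_Q|:\ x\in Q,\text{ and every cell $Q'$ with $x\in Q'\subset Q$ is $\Lambda$-light}\big\}.$$

**Lemma 4.3.** *For every $u\in L^1(\Omega_0)$ and $\Lambda>0$ there is a Carleson family $\mathcal S$ of $\Lambda$-light cells such that*

$$|u_Q-u_{\hat Q}|\le C\sum_{S\in\mathcal S,\ S\supset Q}\operatorname{osc}(u,S)\quad\text{for every $\Lambda$-light cell }Q, \tag{4.4}$$

$$h_\Lambda u\le C\sum_{S\in\mathcal S}\operatorname{osc}(u,S)\chi_S\quad\text{a.e. in }\Omega_0. \tag{4.5}$$

*Proof.* For a root $P$, let $\mathcal T(P)$ be the family of light cells with root $P$. We construct $\mathcal S(P)\subset\mathcal T(P)$ recursively, starting from $P$. The successors of a selected cell $S$ are the maximal cells $Q\in\mathcal T(P)$ such that

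$$Q\subset S\qquad\text{and}\qquad\langle u-u_S\rangle_{1,Q}>\kappa\operatorname{osc}(u,S).$$

Their union has measure at most $|S|/\kappa$. By (4.3) we can fix $\kappa>1$ so that its $w$-measure is at most $w(S)/2$. Hence $\mathcal S(P)$ is Carleson with constant $2$.

Let $Q\in\mathcal T(P)$, and let $P=S_0\supset\dots\supset S_m$ be the selected cells containing $Q$. By maximality,

$$|u_{S_{j+1}}-u_{S_j}|\le2^n\kappa\operatorname{osc}(u,S_j),\qquad|u_Q-u_{S_m}|\le\kappa\operatorname{osc}(u,S_m).$$

This proves (4.4) for $\mathcal S:=\bigcup_P\mathcal S(P)$. All cells in the definition of $h_\Lambda u(x)$ have the same root, so (4.5) follows from (4.4) and Lebesgue's differentiation theorem.

It remains to show that $\mathcal S$ is Carleson. Fix a cell $Q$. A root $P\subsetneq Q$ has a parent that is not light, so $\Lambda/C_0\le\lambda(P)\le\Lambda$. By Lemma 4.2, the families $\mathcal S(P)$ of these roots contribute at most $2\sum_Pw(P)\le Cw(Q)$. If a root $P\supset Q$ contributes, then $Q\in\mathcal T(P)$. There is at most one such root, and it contributes at most $2w(Q)$. ∎

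### 4.2. Oscillations and Functions of Bounded Variation

Composition with $\Phi$ preserves averages and changes total variations by at most a fixed factor. In the next two proofs we therefore identify each cell with the corresponding dyadic cube, keeping the numbers $w(Q)$ and $\lambda(Q)$.

**Proposition 4.4.** *For every $u\in L^1(\Omega_0)$ there are $R\in BV(\Omega_0)$ and a Carleson family $\mathcal S$ of $1$-light cells such that*

$$|DR|(\Omega_0)+\int_{\Omega_0}|u-R|\,w\le C\sum_{S\in\mathcal S}w(S)\operatorname{osc}(u,S^*).$$

*Proof.* Take $\Lambda=1$. Let $\mathcal S_0$ be given by Lemma 4.3, and let $\mathcal F:=\{T:C_0^{-1}\le\lambda(T)\le1\}$. The family $\mathcal S:=\mathcal S_0\cup\mathcal F$ is Carleson. Fix a size such that all cells of that size or smaller are light, and on each cell $Q$ of that size put $R:=u_{\hat Q}$. Then $|u-R|\le h_1u$, so (4.5) gives the bound for $\int|u-R|w$.

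Let $Q_1,Q_2$ be two such cells with a common face $\Sigma$ and with $\hat Q_1\ne\hat Q_2$, labelled so that $\ell(\hat Q_2)\le\ell(\hat Q_1)$. Let $T$ be the cell with

$$Q_1\subset T\subset\hat Q_1,\qquad\ell(T)=\ell(\hat Q_2).$$

It is light and $\hat T=\hat Q_1$. Since $\hat Q_2$ is its own root, $T\ne\hat Q_2$. Thus $T$ and $\hat Q_2$ are distinct touching cells of equal size, and $\Sigma\subset\partial T$. The parent of $\hat Q_2$ is not light, so $T\in\mathcal F$ by (4.2). By (4.4), the jump of $R$ across $\Sigma$ is at most

$$|u_{\hat Q_2}-u_T|+|u_T-u_{\hat T}|\le C\operatorname{osc}(u,T^*)+C\sum_{S\in\mathcal S_0,\ S\supset T}\operatorname{osc}(u,S).$$

The faces associated with a given $T$ have total area at most $2n\,\ell(T)^{n-1}\le Cw(T)$. Therefore

$$|DR|(\Omega_0)\le C\sum_{T\in\mathcal F}w(T)\operatorname{osc}(u,T^*)+C\sum_{S\in\mathcal S_0}\operatorname{osc}(u,S)\sum_{T\in\mathcal F,\ T\subset S}w(T).$$

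The inner sum is at most $Cw(S)$ by Lemma 4.2, and $\operatorname{osc}(u,S)\le C\operatorname{osc}(u,S^*)$. ∎

The next lemma goes in the opposite direction.

**Lemma 4.5.** *For every $u\in BV(\Omega_0)$ and $\Lambda>0$,*

$$\sum_{\lambda(Q)\le\Lambda}w(Q)\operatorname{osc}_s(u,Q^*)\le C\Lambda\,|Du|(\Omega_0).$$

*Proof.* Let $\mathcal F_\tau:=\{Q:\tau\le\lambda(Q)\le2\tau\}$. It is enough to prove that for every $\tau>0$

$$\sum_{Q\in\mathcal F_\tau}\ell(Q)^{n-1}\operatorname{osc}_s(u,Q^*)\le C|Du|(\Omega_0), \tag{4.6}$$

since we can then multiply by $2\tau$ and sum over $\tau=2^{-j}\Lambda$, $j\ge1$. Arguing on components, by the coarea formula and Minkowski's inequality we may assume that $u=\chi_E$. Call a cell $Q$ *mixed* if both $Q^*\cap E$ and $Q^*\setminus E$ have measure at least $2^{-n-1}|Q|$.

**Step 1.** *Mixed cells.* We claim that for every $\tau>0$

$$\sum_{Q\in\mathcal F_\tau\text{ mixed}}\ell(Q)^{n-1}\le C|Du|(\Omega_0). \tag{4.7}$$

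Let $Q\in\mathcal F_\tau$ be mixed, and let $\mathbb E_i$ denote averaging in the $i$-th variable on the box $Q^*$. Then

$$c|Q|\le\|u-u_{Q^*}\|_{L^1(Q^*)}\le\sum_i\|u-\mathbb E_iu\|_{L^1(Q^*)}.$$

Hence, for some $i$, the segments of $Q^*$ parallel to $e_i$ on which $u$ is not a.e. constant form a set of $(n-1)$-dimensional measure at least $c\,\ell(Q)^{n-1}$.

Let $H_Q$ be the union of the cells $S$ that meet $Q^*$ and satisfy

$$\tau/C_0\le\lambda(S)\le2C_0\tau,\qquad\ell(S)\le2^{-m_1}\ell(Q).$$

By Lemma 4.2, these cells satisfy $\sum\ell(S)^{n-1}\le C2^{-m_1/r'}\ell(Q)^{n-1}$. Fix the integer $m_1$ so large that at least half of the segments above miss $H_Q$. On each of them $u$ has variation at least $1$, so slicing gives

$$\ell(Q)^{n-1}\le C|Du|(Q^*\setminus H_Q).$$

Suppose that $x\in Q^*\setminus H_Q$ and $x\in(Q')^*$ with $Q'\in\mathcal F_\tau$. Then $\ell(Q')>2^{-m_1}\ell(Q)$, since otherwise the cell of size $\ell(Q')$ containing $x$ would be part of $H_Q$, by (4.2). Thus each point lies in at most $3^nm_1$ of the sets $Q^*\setminus H_Q$, and (4.7) follows.

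**Step 2.** *General cells.* Let $Q\in\mathcal F_\tau$ not be mixed, say $|Q^*\cap E|<2^{-n-1}|Q|$; the other case is symmetric. The Calderón–Zygmund decomposition covers almost all of $Q^*\cap E$ by disjoint smaller cells in which $E$ has density between $2^{-n-1}$ and $1/2$. These cells $S$ are mixed, and

$$\operatorname{osc}_s(u,Q^*)\le2\big(|Q^*\cap E|/|Q|\big)^{1/s}\le2\sum_S\big(\ell(S)/\ell(Q)\big)^{n/s}.$$

Put $\vartheta:=n/s-n+1>0$. Let $\mathcal M_m(Q)$ be the family of mixed cells of size $2^{-m}\ell(Q)$ that meet $Q^*$. For every $Q\in\mathcal F_\tau$, mixed or not, we have obtained

$$\ell(Q)^{n-1}\operatorname{osc}_s(u,Q^*)\le2\sum_{m\ge0}2^{-m\vartheta}\sum_{S\in\mathcal M_m(Q)}\ell(S)^{n-1}.$$

For fixed $m$, a cell $S$ belongs to at most $3^n$ of the families $\mathcal M_m(Q)$. If it belongs to one, then $C_0^{-m-1}\tau\le\lambda(S)\le2C_0^{m+1}\tau$ by (4.2). This range is covered by $C(m+1)$ families $\mathcal F_{\tau'}$. By (4.7), the left-hand side of (4.6) is at most $C\sum_m(m+1)2^{-m\vartheta}|Du|(\Omega_0)$. ∎

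### 4.3. Anisotropic Cut-off Functions

For $k\ge1$ and a cell $S$ we define

$$\Psi_\rho(x):=\sum_{Q\ni x,\ \ell(Q)\le\rho}\lambda(Q),\qquad V_k(S):=\{x\in S^*:\Psi_{\ell(S)}(x)\le k\}.$$

At every point of $\Omega_0$,

$$\sum_S\lambda(S)\chi_{V_k(S)}\le Ck, \tag{4.8}$$

where the sum runs over all cells. Indeed, by (4.2) the left-hand side at $x$ is at most $3^nC_0$ times the sum of $\lambda(Q)$ over the cells $Q\ni x$ with $\Psi_{\ell(Q)}(x)\le k$. That sum equals $\Psi_{\ell(Q)}(x)$ for the largest such cell.

**Lemma 4.6.** *Let $S$ be a $1$-light cell, $k,L\ge1$ and $i\in\{1,\dots,n\}$. There is a Lipschitz function $\eta_i:\mathbb R^n\to[0,1]$ such that:*

1. *$\eta_i=0$ at every point of $S^*\setminus V_k(S)$;*
2. *$\langle1-\eta_i\rangle_{1,S^*}\le C/k$;*
3. *$|\nabla\eta_i|\le CL^{1/r}w\,\chi_{V_k(S)}$ and $|\partial_i\eta_i|\le CL^{-1/r'}w\,\chi_{V_k(S)}$ a.e. in $S^*$.*

*Proof.* Let $\ell:=\ell(S)$. Let $I$ be a box with all sides equal to $C\ell$ that contains the closed $\ell$-neighbourhood of $S^*$. For $\tau>0$ set

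$$O_\tau:=\{x\in I:w(x)>\tau\},\qquad\delta_\tau(x):=\sup_{z\in\mathbb R}\Big(\operatorname{dist}(x+ze_i,\mathbb R^n\setminus O_\tau)-\frac{|z|}L\Big),\qquad\psi:=\int_0^\infty\delta_\tau\,d\tau .$$

Each $\delta_\tau$ is nonnegative, $1$-Lipschitz, and $L^{-1}$-Lipschitz in the direction $e_i$. Since $w$ is bounded, $\psi$ is Lipschitz.

*Derivatives.* Suppose that $\delta_\tau(x)>0$. Then there are $z$ and $\rho>|z|/L$ such that $B_\rho(x+ze_i)\subset O_\tau$. Consider the segment parallel to $e_i$ with centre $x$ and half-length $(L+1)\rho$. We have $w>\tau$ on a fraction at least $1/(L+1)$ of it. By (4.1),

$$\tau\le\tau(x):=C_*(2L)^{1/r}w(x).$$

Consequently $\psi(x)-\psi(y)\le\int_0^{\tau(x)}(\delta_\tau(x)-\delta_\tau(y))\,d\tau$ for all $y$. At points of differentiability this gives

$$|\nabla\psi|\le CL^{1/r}w,\qquad|\partial_i\psi|\le CL^{1/r-1}w. \tag{4.9}$$

*Upper bound.* We have $\delta_\tau(x)\le\mathcal H^1(O_\tau\cap(x+\mathbb Re_i))$, and hence $\psi(x)\le\int_{I\cap(x+\mathbb Re_i)}w\,d\mathcal H^1$. By Fubini's theorem,

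$$\langle\psi\rangle_{1,S^*}\le C\ell\,w_I\le C\lambda(S)\le C. \tag{4.10}$$

*Lower bound.* Let $x\in S^*$ and $0<\rho\le\ell$. If $\tau<\inf_{B_\rho(x)}w$, then $\delta_\tau(x)\ge\rho$. Therefore

$$\psi(x)\ge\int_0^\ell\inf_{B_\rho(x)}w\,d\rho\ge\sum_{Q\ni x,\ \ell(Q)\le\ell}\frac{\ell(Q)}2\inf_{B_{\ell(Q)}(x)}w\ge c_1\Psi_\ell(x), \tag{4.11}$$

with a constant $c_1>0$.

Set $\eta_i:=(1-\psi/(c_1k))^+$. Property 1 follows from (4.11), and property 2 from (4.10). Property 3 follows from (4.9), since $\nabla\eta_i=0$ a.e. on $\{\eta_i=0\}$. ∎

## 5. BV Rigidity Estimates for Incompatible Fields

Let $(K,\mathcal A)$ be admissible. In the next two propositions $\Omega_0$ is a patch, $\beta\in X(\Omega_0;\mathbb R^{n\times n})$, and $\mu:=|\mathcal A\beta|$ is a finite measure on $\Omega_0$. Constants may now also depend on $K$ and $X$. We first estimate the oscillation on $S^*$ using $\mu$ only on $V_k(S)$.

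**Proposition 5.1.** *Let $w$ be as in Section 4, let $S$ be a $1$-light cell, let $F\in K$ and let $k,L\ge1$. Set $g:=|\Pi_F(\beta-F)|$ and $V:=V_k(S)$. Then*

$$\begin{aligned}w(S)\operatorname{osc}(\beta,S^*)\le C\Big(&\lambda(S)\mu(V)+w(S)\langle g\rangle_{s,S^*}+L^{1/r}\lambda(S)\int_Vg\,w\\&+L^{-1/r'}\lambda(S)\int_V|\beta-\beta_{S^*}|\,w+k^{-1/\sigma}w(S)\operatorname{osc}_s(\beta,S^*)\Big).\end{aligned}$$

*Proof.* Let $\ell:=\ell(S)$ and let $\theta$ be a component of $\beta-\beta_{S^*}$. By Lemma 2.3,

$$\Big|\int_{S^*}\theta\,\partial_i\phi\Big|\le C\int_{S^*}|\phi|\,d\mu+C\int_{S^*}g\,|\nabla\phi| \tag{5.1}$$

for $\phi\in C_c^\infty(S^*)$. Since $\sigma>n$ and $\beta\in L^s\subset L^{\sigma'}$, this extends by density to the continuous representative of every $\phi\in W_0^{1,\sigma}(S^*)$.

By Theorem 2.4(2) and Morrey's inequality, there is $Z\in W^{1,\sigma}_0(S^*;\mathbb R^n)$ with

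$$\operatorname{div}Z=\operatorname{sgn}\theta-(\operatorname{sgn}\theta)_{S^*},\qquad\langle\nabla Z\rangle_{\sigma,S^*}\le C,\qquad|Z|\le C\ell .$$

Let $\eta_1,\dots,\eta_n$ be given by Lemma 4.6. As $\theta$ has mean zero,

$$\int_{S^*}|\theta|=\int_{S^*}\theta\operatorname{div}Z=\sum_{i=1}^n\int_{S^*}\theta\,\Big[\partial_i(\eta_iZ_i)-Z_i\,\partial_i\eta_i+(1-\eta_i)\,\partial_iZ_i\Big].$$

By (5.1) and Lemma 4.6, the first term in the bracket contributes at most

$$C\ell\,\mu(V)+C|S|\langle g\rangle_{s,S^*}+C\ell L^{1/r}\int_Vg\,w .$$

The second term contains only the derivative of $\eta_i$ in the direction $e_i$. It contributes at most $C\ell L^{-1/r'}\int_V|\theta|w$.

For the third term we use Hölder's inequality with $1/s+2/\sigma=1$, together with $\langle1-\eta_i\rangle_{\sigma,S^*}\le Ck^{-1/\sigma}$. It contributes at most $Ck^{-1/\sigma}|S|\langle\theta\rangle_{s,S^*}$.

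We sum over the components and multiply by $w_S$. Since $w_S|S|=w(S)$ and $w_S\ell=\lambda(S)$, the claim follows. ∎

**Proposition 5.2.** *Let $d:=d_K(\beta)$. There is $C=C(\Omega_0,K,X)$ such that for every $t>0$*

$$\mathcal K:=\inf_{R\in BV(\Omega_0;\mathbb R^{n\times n})}\Big\{|DR|(\Omega_0)+t\|\beta-R\|_{X(\Omega_0)}\Big\}\le C\mathcal E,\qquad\text{where }\mathcal E:=\mu(\Omega_0)+t\|d\|_{X(\Omega_0)}.$$

*Proof.* The choice $R=0$ shows that $\mathcal K<\infty$. Functions defined on $\Omega_0$ are extended by zero when $M_r$ is applied to them.

**Step 1.** *Construction of the weight.* Let $\mathcal G$ be the convex set of nonnegative, compactly supported Lipschitz functions $f$ on $\mathbb R^n$ with $\|f\|_{X'}\le t$. Fix $f_0\in\mathcal G$ that is positive on $\overline{\Omega_0}$. Let $C_*\ge2$ be twice the norm of $M_r$ on $X'$. Given $f\in\mathcal G$, set

$$w:=\sum_{j\ge0}C_*^{-j}M_r^j(f+f_0),$$

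where $M_r^j$ is the $j$-th iterate. The operator $M_r$ is subadditive, commutes with translations and does not increase the supremum norm, so it does not increase Lipschitz constants. Hence $w$ is bounded, continuous and positive, and

$$w\ge f+f_0,\qquad\|w\|_{X'}\le4t,\qquad M_rw\le C_*w .$$

In particular (4.1) holds, with a constant independent of $f$ and $t$. For every Carleson family $\mathcal S'$ and every $e\in X(\Omega_0)$, Lemma 4.1 and (2.2) give

$$\sum_{S\in\mathcal S'}w(S)\langle e\rangle_{r,S^*}\le C\int(M_re)\,w\le Ct\|e\|_{X(\Omega_0)}. \tag{5.2}$$

For a cell $Q$ put

$$a(Q):=\langle d\rangle_{r,Q^*},\qquad c(Q):=\min\{1,\ell(Q)^{1-n}\mu(Q^*)\}.$$

Proposition 3.2 provides $F(Q)\in K$ with

$$\langle\beta-F(Q)\rangle_{r,Q^*}\le C\big(a(Q)+c(Q)\big). \tag{5.3}$$

Let $g^Q:=|\Pi_{F(Q)}(\beta-F(Q))|$. Let $R_f$ and $\mathcal S$ be given by Proposition 4.4 for $u=\beta$. We sum the estimate of Proposition 5.1 over $S\in\mathcal S$ and use (4.8). For all $k,L\ge1$ we obtain

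$$|DR_f|(\Omega_0)+\int_{\Omega_0}|\beta-R_f|\,w\le C\big(k\mu(\Omega_0)+I_1+L^{1/r}I_2+L^{-1/r'}I_3+k^{-1/\sigma}I_4\big), \tag{5.4}$$

where

$$I_1:=\sum_{S\in\mathcal S}w(S)\langle g^S\rangle_{s,S^*},\qquad I_2:=\sum_{S\in\mathcal S}\lambda(S)\int_{V_k(S)}g^Sw,$$

$$I_3:=\sum_{S\in\mathcal S}\lambda(S)\int_{V_k(S)}|\beta-\beta_{S^*}|\,w,\qquad I_4:=\sum_{S\in\mathcal S}w(S)\operatorname{osc}_s(\beta,S^*).$$

If $x\in V_k(S)$, then all cells that contain $x$ and have size at most $\ell(S)$ are $k$-light. Comparing with the mean of $\beta$ on the largest of them, we find that for every matrix $G$

$$|\beta(x)-G|\le h_k\beta(x)+C\langle\beta-G\rangle_{1,S^*}\qquad\text{for }x\in V_k(S). \tag{5.5}$$

**Step 2.** *The errors due to the cut-off.* Write $\beta=R+e$ with arbitrary $R\in BV(\Omega_0)$ and $e\in X(\Omega_0)$. Lemma 4.5, with $\Lambda=1$, and (5.2) give

$$I_4\le C|DR|(\Omega_0)+Ct\|e\|_{X(\Omega_0)}.$$

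Moreover, $h_k\beta\le h_kR+CM_re$ a.e. By (4.5), Lemma 4.5 with $\Lambda=k$, and (5.2),

$$\int_{\Omega_0}(h_k\beta)\,w\le Ck|DR|(\Omega_0)+Ct\|e\|_{X(\Omega_0)}.$$

Finally, (5.5), (4.8) and $\lambda(S)\le1$ give $I_3\le Ck\int_{\Omega_0}(h_k\beta)w+CI_4$. Taking the infimum over the decompositions, we conclude that

$$I_4\le C\mathcal K,\qquad I_3\le Ck^2\mathcal K. \tag{5.6}$$

**Step 3.** *The errors due to linearization.* Let $\gamma:=r/s\in(1,2)$ and

$$c^*:=\sup\{c(Q)\chi_Q:\lambda(Q)\le k\}\le1.$$

Fix $\tau\in(0,1)$ and consider the $k$-light cells with $c(Q)>\tau$. Going through them in order of decreasing size, select a cell whenever its enlargement is disjoint from those of the cells already selected. Every cell under consideration then lies within distance $C\ell(Q_j)$ of some selected cell $Q_j$. Hence

$$w(\{c^*>\tau\})\le C\sum_jw(Q_j)\le Ck\sum_j\ell(Q_j)^{n-1}\le\frac{Ck}\tau\sum_j\mu(Q_j^*)\le\frac{Ck}\tau\mu(\Omega_0).$$

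Since $\gamma>1$, integration against $\gamma\tau^{\gamma-1}d\tau$ on $(0,1)$ gives

$$\int(c^*)^2w\le\int(c^*)^\gamma w\le Ck\mu(\Omega_0). \tag{5.7}$$

By (2.1) we have $g^S\le d+C\min\{|\beta-F(S)|,1\}^\gamma$. Using $\gamma s=r$ and (5.3),

$$\langle g^S\rangle_{s,S^*}\le a(S)+C\min\{a(S)+c(S),1\}^\gamma\le C\big(a(S)+c(S)^\gamma\big).$$

The cells of $\mathcal S$ are $k$-light, so (5.2), Lemma 4.1 and (5.7) yield

$$I_1\le C\sum_{S\in\mathcal S}w(S)\big(a(S)+c(S)^\gamma\big)\le Ck\mathcal E. \tag{5.8}$$

To estimate $I_2$, let $\mathcal S'$ be the family given by Lemma 4.3 for $u=\beta$ and $\Lambda=k$. Put

$$\alpha:=\sum_{T\in\mathcal S'}a(T)\chi_T,\qquad\zeta:=\sum_{T\in\mathcal S'}c(T)\chi_T .$$

By (4.5) and (5.3), $h_k\beta\le C(\alpha+\zeta)$. By (5.2), Lemma 4.1 and (5.7), $\int(\alpha+\zeta^2)w\le Ck\mathcal E$.

We now combine (2.1), (5.3) and (5.5) with $G=F(S)$. Using the inequality $\min\{(y+z)^2,1\}\le2y+2z^2$ for $y,z\ge0$, we get

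$$g^S\le d+C\big(\alpha+\zeta^2+a(S)+c(S)^2\big)\qquad\text{a.e. in }V_k(S).$$

By (4.8) and the second inequality in (5.8),

$$I_2\le Ck\int_{\Omega_0}(d+\alpha+\zeta^2)\,w+C\sum_{S\in\mathcal S}w(S)\big(a(S)+c(S)^\gamma\big)\le Ck^2\mathcal E. \tag{5.9}$$

**Step 4.** *Conclusion.* By (5.6), (5.8) and (5.9), the right-hand side of (5.4) is at most

$$CL^{1/r}k^2\,\mathcal E+C\big(L^{-1/r'}k^2+k^{-1/\sigma}\big)\mathcal K,$$

with $C$ independent of $k,L,f,t$ and $\beta$. We choose first $k$ and then $L$ so large that the coefficient of $\mathcal K$ is at most $1/2$. Thus there is $C_1=C_1(\Omega_0,K,X)$ such that for every $f\in\mathcal G$

$$|DR_f|(\Omega_0)+\int_{\Omega_0}|\beta-R_f|\,(f+f_0)\le H:=C_1\mathcal E+\tfrac12\mathcal K. \tag{5.10}$$

Let

$$J(R,f):=|DR|(\Omega_0)+\int_{\Omega_0}|\beta-R|f,\qquad\mathcal C:=\{R:J(R,f_0)\le H\}.$$

The set $\mathcal C$ is convex and compact in $L^1(\Omega_0)$. The functional $J$ is convex and lower semicontinuous in $R$, and affine in $f$. By (5.10), $R_f\in\mathcal C$ and $J(R_f,f)\le H$ for every $f\in\mathcal G$. Theorem 2.5 gives a single $R\in\mathcal C$ such that

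$$|DR|(\Omega_0)+t\|\beta-R\|_{X(\Omega_0)}=\sup_{f\in\mathcal G}J(R,f)\le H .$$

Hence $\mathcal K\le C_1\mathcal E+\frac12\mathcal K$. Since $\mathcal K$ is finite, $\mathcal K\le2C_1\mathcal E$. ∎

We can now prove the main result.

**Theorem 5.3.** *Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $(K,\mathcal A)$ be admissible, and let $X$ be a rearrangement-invariant Banach function space with Boyd indices in $(0,1)$. There is $C=C(\Omega,K,X)$ with the following property. For every $\beta\in X(\Omega;\mathbb R^{n\times n})$ such that $\mathcal A\beta$ is a finite measure, there is $R\in BV(\Omega;K)$ with*

$$\|\beta-R\|_{X(\Omega)}\le C\|\operatorname{dist}(\beta,K)\|_{X(\Omega)},\qquad|DR|(\Omega)\le C|\mathcal A\beta|(\Omega).$$

*In particular, this holds for every $K$ as in (1.1) with $\mathcal A=(\operatorname{div},\operatorname{curl})$. It holds with $\mathcal A=\operatorname{curl}$ for one well and for two strongly incompatible wells.*

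*Proof.* Fix numbers $m>|\mathcal A\beta|(\Omega)$ and $\varepsilon>\|d_K(\beta)\|_{X(\Omega)}$. It suffices to find $R\in BV(\Omega;K)$ with

$$\|\beta-R\|_{X(\Omega)}\le C\varepsilon,\qquad|DR|(\Omega)\le Cm. \tag{5.11}$$

Indeed, we may then let $m$ and $\varepsilon$ decrease to their lower bounds, using compactness in $BV$ and the Fatou property of $X$.

**Step 1.** *Gluing.* If $\phi$ is Lipschitz, the shear $(x',x_n)\mapsto(x',x_n+\phi(x'))$ is bi-Lipschitz and preserves volume. Hence $\Omega$ is a finite union of patches $\Omega_j$, $j\ge1$, for which there are nonnegative $\varphi_j\in C_c^\infty(\mathbb R^n)$ with $\sum_j\varphi_j=1$ on $\Omega$ and $\Omega\cap\operatorname{supp}\varphi_j\subset\Omega_j$.

Proposition 5.2, with $t=m/\varepsilon$, gives fields $R_j$ such that

$$|DR_j|(\Omega_j)\le Cm,\qquad\|\beta-R_j\|_{X(\Omega_j)}\le C\varepsilon.$$

Let $G_j$ be the mean of $R_j$ on $\Omega_j$, so that $\|R_j-G_j\|_{L^1(\Omega_j)}\le Cm$.

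If $\varepsilon\le m$, put $\tilde R:=\sum_j\varphi_jR_j$. Then

$$D\tilde R=\sum_j\varphi_jDR_j+\sum_j(R_j-\beta)\otimes\nabla\varphi_j$$

has mass at most $C(m+\varepsilon)\le Cm$.

If $m<\varepsilon$, then $\|\beta-G_j\|_{L^1(\Omega_j)}\le C\varepsilon$. Since $\Omega$ is connected, $|G_j-G_1|\le C\varepsilon$ for all $j$. In this case put $\tilde R:=G_1+\sum_j\varphi_j(R_j-G_j)$.

In both cases $\tilde R$ satisfies (5.11).

**Step 2.** *Projection onto $K$.* Choose $\rho>0$ such that the nearest-point projection $\pi$ onto $K$ is Lipschitz on $\{d_K\le2\rho\}$, and extend $\pi$ to a bounded Lipschitz map. By the coarea formula, there is $\tau\in(\rho,2\rho)$ such that $E:=\{d_K(\tilde R)\le\tau\}$ has perimeter at most $Cm$ in $\Omega$. Fix $F_0\in K$ and set

$$R:=\pi(\tilde R)\chi_E+F_0\chi_{\Omega\setminus E}.$$

Then $R\in BV(\Omega;K)$ and $|DR|(\Omega)\le Cm$. On $E$ we have $|R-\tilde R|=d_K(\tilde R)$. Outside $E$ we have $|R-\tilde R|\le d_K(\tilde R)+\operatorname{diam}K\le Cd_K(\tilde R)$. Since $d_K(\tilde R)\le d_K(\beta)+|\beta-\tilde R|$, the field $R$ satisfies (5.11).

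The final assertions follow from Lemma 2.2 and the comments after Definition 2.1. ∎

**Remark 5.4.** Admissibility is necessary. Suppose that the conclusion of Theorem 5.3 holds on the unit cube for all $X=L^p$, $1<p<\infty$.

If $\mathcal A=\operatorname{curl}$ and $\beta$ is a gradient, then $R$ is constant, which gives (A2).

For (A1), let $v_j\in T_FK$ with $\sum_jA_jv_j=0$, and let $\beta(x):=\pi(F+\varepsilon\sum_jx_jv_j)$ with $\varepsilon$ small. This field takes values in $K$, so $R=\beta$ and $|D\beta|(\Omega)\le C|\mathcal A\beta|(\Omega)$. Since $\partial_j\beta=\varepsilon v_j+O(\varepsilon^2)$ and $\mathcal A\beta=O(\varepsilon^2)$, all the $v_j$ vanish.

The theorem is false for $X=L^1$, already for gradients and $K=SO(n)$ [CFM].

## 6. Endpoint Estimates and Further Applications

In this section $\Omega$ and $(K,\mathcal A)$ are as in Theorem 5.3, and $\mathcal A\beta$ is a finite measure. We begin with the comparison to a constant, which contains (1.2) and (1.4).

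**Corollary 6.1.** *Let $1<p<\infty$ and $1\le q\le\infty$. For every $\beta\in L^{p,q}(\Omega;\mathbb R^{n\times n})$ there is $F\in K$ such that*

$$\|\beta-F\|_{L^{p,q}(\Omega)}\le C(\Omega,K,p,q)\Big(\|\operatorname{dist}(\beta,K)\|_{L^{p,q}(\Omega)}+|\mathcal A\beta|(\Omega)^{\min\{1,\,1^*/p\}}\Big).$$

*Proof.* Let $m:=|\mathcal A\beta|(\Omega)$, and let $R$ be given by Theorem 5.3 for $X=L^{p,q}$. The embedding $BV\subset L^{1^*,1}$ [Al], combined with extension and the Poincaré inequality, gives $\|R-R_\Omega\|_{L^{1^*,1}(\Omega)}\le Cm$. Let $F\in K$ be a nearest point to $R_\Omega$. Since $R$ takes values in $K$, we have $|R-F|\le2|R-R_\Omega|$. Thus $\|R-F\|_{L^{1^*,1}(\Omega)}\le Cm$, which proves the claim for $p\le1^*$. For $p>1^*$,

$$\|R-F\|_{L^{p,1}(\Omega)}\le C\int_0^{\operatorname{diam}K}|\{|R-F|>\tau\}|^{1/p}\,d\tau\le C\int_0^{\operatorname{diam}K}(m/\tau)^{1^*/p}\,d\tau\le Cm^{1^*/p},$$

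and $L^{p,1}\subset L^{p,q}$. ∎

For $p>1^*$ the power $1^*/p$ cannot be increased, unless $K$ is a single point. To see this, let $\beta$ take one value of $K$ on a small ball of radius $\rho$ and another value outside. Then $|\mathcal A\beta|(\Omega)\le C\rho^{n-1}$, while $\|\beta-F\|_{L^{p,q}}\ge c\rho^{n/p}$ for every $F$.

The next statement is a quantitative form of piecewise rigidity.

**Corollary 6.2.** *Let $X$ and $\beta$ be as in Theorem 5.3, and let $\tau>0$. There are a finite partition $(E_j)$ of $\Omega$ and matrices $F_j\in K$ such that*

$$\sum_j|D\chi_{E_j}|(\Omega)\le\frac C\tau|\mathcal A\beta|(\Omega),\qquad\Big\|\sum_j\big(|\beta-F_j|-\tau\big)^+\chi_{E_j}\Big\|_{X(\Omega)}\le C\|\operatorname{dist}(\beta,K)\|_{X(\Omega)},$$

*with $C=C(\Omega,K,X)$.*

*Proof.* Let $R$ be given by Theorem 5.3. Divide $\mathbb R^{n\times n}$ by a grid into cubes of diameter $\tau$. By the coarea formula, applied to each component of $R$, the grid can be translated so that the preimages $E_j$ of its cubes have total perimeter at most $C|DR|(\Omega)/\tau$. Only finitely many cubes meet $K$, and in each of them we choose $F_j\in K$. Then $|\beta-F_j|-\tau\le|\beta-R|$ on $E_j$. ∎

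Finally, we consider sequences with small quadratic energy. For $n\ge3$, estimate (1.2) bounds the rescaled strains in $L^{1^*}$. Theorem 5.3 shows that their limits can fail to be in $L^2$ only through an infinitesimal rotation of bounded variation.

**Corollary 6.3.** *Let $K$ be as in (1.1), let $\varepsilon_j\to0^+$, and assume that*

$$\|\operatorname{dist}(\beta_j,K)\|_{L^2(\Omega)}+|\mathcal A\beta_j|(\Omega)\le\varepsilon_j.$$

*Then, along a subsequence, there are $U\in\{U_1,\dots,U_N\}$, rotations $O_j\in SO(n)$, and fields $e\in L^2(\Omega;\mathbb R^{n\times n})$ and $\Theta\in BV(\Omega;\mathbb R^{n\times n}_{\rm skew})$ such that*

$$\frac{O_j^T\beta_j-U}{\varepsilon_j}=e_j+G_j,\qquad e_j\rightharpoonup e\ \text{ in }L^2(\Omega),\qquad G_j\overset{*}{\rightharpoonup}\Theta U\ \text{ in }BV(\Omega).$$

*Proof.* Let $R_j$ be given by Theorem 5.3 for $X=L^2$. As in the proof of Corollary 6.1, there is $F_j\in K$ with $\|R_j-F_j\|_{L^1(\Omega)}\le C\varepsilon_j$. Along a subsequence, $F_j=O_jU$ with $U$ fixed. The fields

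$$e_j:=\frac{O_j^T(\beta_j-R_j)}{\varepsilon_j},\qquad G_j:=\frac{O_j^TR_j-U}{\varepsilon_j}$$

are bounded in $L^2$ and in $BV$, respectively. We may assume that $e_j\rightharpoonup e$ in $L^2$, and that $G_j\to G$ weakly\* in $BV$ and a.e. Since $U+\varepsilon_jG_j\in K$, (2.1) gives $|\Pi_UG_j|\le C\varepsilon_j|G_j|^2\to0$ a.e. Hence $G\in T_UK=\mathbb R^{n\times n}_{\rm skew}U$ a.e., and we set $\Theta:=GU^{-1}$. ∎
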